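\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[An effective criterion of infinite type]{An effective criterion of infinite type for graded nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\kk}{\Bbbk}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}

\newtheorem*{tkthm}{Tanaka--Kruglikov theorem}
\newtheorem*{tscr}{Tanaka--Spencer criterion}
\newtheorem*{drcr}{Doubrov--Radko criterion}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
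\newtheorem{cor}{Corollary}

\begin{document}

\begin{abstract}
We prove that the Tanaka prolongation of a non-degenerate graded nilpotent Lie
algebra of dimension $N$ and depth $\mu$ is infinite-dimensional as soon as it
is non-zero in degree $(\mu^\mu N)^{64\mu}$. Thus, for each fixed depth, a
finite prolongation stops after polynomially many steps. We deduce that for each
fixed $\mu\ge3$ the largest dimension of a finite prolongation is
$N^{\Theta(N)}$. We also construct finite prolongations whose height is cubic in
$N$, and metabelian Lie algebras for which it is quadratic.
\end{abstract}

\maketitle

\section{Introduction}
We study how large the symmetry algebra of a non-holonomic vector distribution
can be when its symbol forces this algebra to be finite-dimensional.

Let $D$ be a bracket-generating distribution on a connected manifold $M$, and
assume that the terms of its weak derived flag
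$D=D^1\subset\dots\subset D^\mu=TM$ have constant ranks. The bracket of vector
fields turns $\m(p)=\bigoplus_i D^i_p/D^{i-1}_p$ into a graded Lie algebra, the
\emph{symbol} of $D$ at $p$. Following Doubrov and Radko~\cite{DR}, by a
\emph{GNLA} we mean a finite-dimensional graded Lie algebra
$\m=\m_{-1}\oplus\dots\oplus\m_{-\mu}$ generated by $\m_{-1}$. Its \emph{depth}
is $\mu$ if $\m_{-\mu}\neq0$, and it is \emph{non-degenerate} if its center meets
$\m_{-1}$ trivially.

The \emph{Tanaka prolongation} $\g(\m)=\bigoplus_i\g_i(\m)$ is the maximal graded
Lie algebra with negative part $\m$ in which no non-zero element of non-negative
degree commutes with $\m$. One says that $\m$ is of \emph{finite} or
\emph{infinite type} according to the dimension of $\g(\m)$. In the first case
the largest $i$ with $\g_i(\m)\ne0$ is called the \emph{height} $\nu(\m)$. It
measures the length of Tanaka's construction of a canonical frame. Symmetries are
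controlled as follows.

\begin{tkthm}[\cite{Tan}, {\cite[Theorem 1]{Kru}}]
For every $D$ as above, $\dim\sym(D)\le\sup_{p\in M}\dim\g(\m(p))$.
\end{tkthm}

The main theorem of~\cite{DR} characterizes the non-degenerate GNLA of infinite
type: over an algebraically closed field they are those containing an element
$y\in\m_{-1}$ with $\rank\ad y=1$. See also Ottazzi and Warhurst~\cite{OW}.
Criteria of this kind were later obtained for symbols with a structure
algebra~\cite{MMN} and for symbols not generated in degree $-1$~\cite{DZ2}. These
results are qualitative. When there is no element of rank one, they do not say
where the prolongation stops.

Doubrov and Zelenko~\cite{DZ1} asked how large $\nu(\m)$ and $\dim\g(\m)$ can be
in finite type. They found algebras of dimension $N$ and depth $N-4$ with
\[
\nu(\m)=\lfloor (N-3)^2/4\rfloor-2,\qquad \dim\g(\m)=\Fib_{N-1}+N+2,
\]
where $\Fib_n$ is the $n$-th Fibonacci number. We know of no examples with faster
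growth. Nor do we know of a general upper bound, apart from what can be extracted
from degree bounds for non-commutative Gr\"obner bases~\cite{AL}, which are doubly
exponential in the number of variables.

Our main result, Theorem~\ref{thm:1}, makes the theorem of Doubrov and Radko
effective. It says that every GNLA of finite type, of dimension $N$ and depth
$\mu$, satisfies
\[
\nu(\m)<(\mu^\mu N)^{64\mu},\qquad \dim\g(\m)\le(\mu^\mu N)^{64\mu N}.
\]
In particular, the height is polynomial in $N$ when the depth is fixed.

In the last section we give lower bounds (Theorem~\ref{thm:3}). The height can be
of order $N^3$, and of order $N^2$ already in depth $2$. For each $\mu\ge3$ the
dimension of $\g(\m)$ can reach $N^{(1-2/\mu-o(1))N}$. Hence for these $\mu$ our
bound on the dimension is sharp up to a factor in the exponent depending only on
$\mu$. We do not determine the optimal exponents, and we leave open whether they
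stay bounded as $\mu$ grows.

\section{Rank one criteria and the dual module}
We work over a field $\kk$ of characteristic $0$ with algebraic closure
$\bar\kk$. The dimensions of the spaces $\g_i(\m)$ do not change under extension
of scalars. Let $\h_0\subset\g_0(\m)$ consist of the derivations vanishing on
$[\m,\m]$. We regard it as a subspace of $\End(\m_{-1})$.

\begin{tscr}[\cite{Tan,Spe}]
A GNLA $\m$ is of finite type if and only if $\h_0\otimes\bar\kk$ has no elements
of rank $1$.
\end{tscr}

\begin{drcr}[\cite{DR}]
A non-degenerate GNLA $\m$ is of infinite type if and only if $\rank\ad y=1$ for
some $y\in\m_{-1}\otimes\bar\kk$.
\end{drcr}

It is convenient to reverse the grading. For a GNLA $\n$ we give the elements of
$\n_{-w}$ degree, or \emph{weight}, $w$ in the enveloping algebra $U(\n)$. We call
a graded $U(\n)$-module $E=\bigoplus_{j\ge0}E_j$ \emph{$N$-admissible} if
\begin{enumerate}
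\item $E$ is generated by at most $N$ homogeneous elements;
\item $E/[\n,\n]E$ vanishes in all degrees greater than $N^2$.
\end{enumerate}
Graded quotients of such a module are again $N$-admissible. By~(2), the generators
can be chosen in degrees $\le N^2$, and $E_{j+1}=\n_{-1}E_j$ for $j\ge N^2$.

\begin{lem}\label{lem:adm}
Let $\m$ be a GNLA of finite type, of dimension $N$ and depth $\mu$. Then the
$\m$-module $E=\bigoplus_{j\ge0}E_j$, $E_j=\g_{j-\mu}(\m)^*$, is $N$-admissible.
\end{lem}
\begin{proof}
The space $E/\m E$ is dual to the centralizer of $\m$ in $\g(\m)$, which lies in
$\m$. This gives~(1).

Similarly, $E/[\m,\m]E$ is dual to the centralizer $\z$ of $[\m,\m]$. Put
$V=\m_{-1}$ and $d=\dim V$. The operators $\ad x$, $x\in V$, preserve $\z$ and
commute on it, and $\z_0=\h_0$. So for $i\ge0$ the space $\z_i$ embeds into the
standard prolongation $\h_0^{(i)}\subset S^{i+1}V^*\otimes V$. The latter is dual
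to the component of degree $i+1$ of the $S(V)$-module
\[
F=\bigl(S(V)\otimes V^*\bigr)/S(V)\h_0^\perp,\qquad \h_0^\perp\subset V\otimes V^*.
\]
The matrix of relations of $F$ has linear entries. Its rank at a point $\xi$ is
less than $d$ exactly when $\xi\otimes y\in\h_0\otimes\bar\kk$ for some $y\ne0$.
By the Tanaka--Spencer criterion, its $d\times d$ minors have no common zero
$\xi\neq0$. Hence $d$ general linear combinations of them form a regular sequence,
and generate all forms of degree greater than $d(d-1)$. The minors annihilate $F$,
so $\z_i=0$ for $i\ge d(d-1)$. As $d(d-1)+\mu\le N^2$, we get~(2).
\end{proof}

\section{The effective criterion}

\begin{thm}\label{thm:1}
Let $\m$ be a non-degenerate GNLA of dimension $N$ and depth $\mu$. The following
conditions are equivalent:
\begin{enumerate}
\item $\rank\ad y=1$ for some $y\in\m_{-1}\otimes\bar\kk$;
\item $\m$ is of infinite type;
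\item $\g_i(\m)\ne0$ for some $i\ge(\mu^\mu N)^{64\mu}$;
\item $\dim\g(\m)>(\mu^\mu N)^{64\mu N}$.
\end{enumerate}
\end{thm}

We derive it from a statement about modules.

\begin{thm}\label{thm:2}
Let $N\ge3$, $\mu\ge2$, and put $B=(\mu^\mu N)^{16}$, $T_w=B^{4w-2}$. Let $\n$ be a
GNLA of dimension at most $N$ and depth at most $s$, where $1\le s\le\mu$. Then
every $N$-admissible $\n$-module vanishes in all degrees $\ge T_s$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
$(1)\Leftrightarrow(2)$ is the Doubrov--Radko criterion, and (2) clearly implies
(3) and (4). Suppose that $\m$ is of finite type. Non-degeneracy gives $\mu\ge2$
and $N\ge3$. By Lemma~\ref{lem:adm} and Theorem~\ref{thm:2} we have $\g_i(\m)=0$
for $i+\mu\ge T_\mu$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem,
$\dim\g(\m)\le NT_\mu^N\le B^{4\mu N}$. So both (3) and (4) fail.
\end{proof}

The qualitative version of Theorem~\ref{thm:2} is due to Tanaka. In Naruki's proof,
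reproduced in~\cite{DZ2}, one factors out the torsion of a central element and
takes a trace. A finite-dimensional module consists entirely of torsion, so we
need substitutes for both steps. First, an extremal choice in the spirit of Harder
and Narasimhan gives a quotient on which the center behaves like a domain in low
degrees. Second, we replace the trace by a dimension count modelled on Joseph's
proof of Bernstein's inequality~\cite{Ber}. The count uses truncated forms of two
classical tools: the generators of the center of a nilpotent enveloping
algebra~\cite[Chapter 4]{Dix}, and leading exponents as in~\cite{Oko}.

\subsection{Choice of a quotient}
We prove Theorem~\ref{thm:2} by induction on $s$. The case $s=1$ holds because
$T_1>N^2$. Let $s\ge2$, and suppose that an $N$-admissible module $E$ is non-zero
in some degree $\ge T_s$. Then $E_{T_s}\ne0$, and after passing to a quotient we
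may assume that $E_j=0$ for $j>T_s$. Put
\begin{gather*}
\ell=4\mu N\lceil\log_2B\rceil,\qquad K=N\mu^{4\mu},\qquad b=2\ell\mu K,\\
H=16N^2B^{4s-3},\qquad a=3NHb,\qquad L=2\ell a.
\end{gather*}
With $x=\mu^\mu N\ge12$ we have
\[
384\,\ell^2N^3b\le 12288\,x^7(16\log_2x+1)^3\le x^{16}=B.
\]
Consequently,
\begin{equation}\label{eq:const}
3Nb\le B,\qquad 2\ell L=192\,\ell^2N^3b\,T_s/B\le T_s/2 .
\end{equation}
By the PBW theorem, both $E$ and the image of $U(\n)$ in $\End(E)$ have dimension
at most $N(T_s+1)^N<2^\ell$.

\begin{lem}\label{lem:prime}
There is a graded quotient $E'$ of $E$ which is non-zero in some degree
$\ge T_s/2$, and such that $cc'\neq0$ for any non-zero homogeneous module
endomorphisms $c,c'$ of $E'$ of degrees at most $L$.
\end{lem}
\begin{proof}
For a graded space $F$ put $\Phi(F)=\sum_j2^{j/L}\dim F_j$. Choose a non-zero
graded quotient $E'$ maximizing $\Phi(E')/(\dim E')^2$. If $h$ is its top degree,
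then
\[
2^{h/L}\ge\frac{\Phi(E')}{(\dim E')^2}\ge\frac{\Phi(E)}{(\dim E)^2}
\ge2^{T_s/L-2\ell},
\]
so $h\ge T_s/2$ by~\eqref{eq:const}. Let $c\ne0$ have degree at most $L$, and put
$\theta=\dim cE'/\dim E'>0$. Both $E'/cE'$ and $E'/\ker c$ are quotients of $E$.
By maximality,
\[
\Phi(E')\le\Phi(E'/cE')+2\Phi(E'/\ker c)
\le\bigl((1-\theta)^2+2\theta^2\bigr)\Phi(E').
\]
Hence $\theta\ge2/3$. The same holds for $c'$, so the image of $c'$ does not fit
into the kernel of $c$.
\end{proof}

From now on we replace $E$ by $E'$. Let $R$ be the image of $U(\n)$ in $\End(E)$,
and let $C$ be the center of $R$. Both algebras are graded. Since $T_s/2>N^2$, we
have $[\n,\n]E\ne0$, so $R$ is not commutative. We use two properties of $C$.
\begin{itemize}
\item[(P)] A product of non-zero homogeneous elements of $C$ of total degree at
most $L$ is non-zero.
\item[(G)] If $p,q,h$ are positive integers and
$p\dim C_{\le j}\le q\dim C_{\le j+h}$ for all $0\le j\le\ell h$, then $p<2q$.
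\end{itemize}
The first follows from Lemma~\ref{lem:prime}. The second holds because $p\ge2q$
would give $\dim C\ge2^\ell$.

Call a family of homogeneous elements $f_i\in R$ \emph{$h$-free} if it satisfies no
non-trivial linear relation with coefficients in $C_{\le h}$. We shall show that
$E$ has few generators over $C$, up to a central factor, while $R$ contains a large
free family. These two facts will contradict each other.

\subsection{Generators over the center}
Fix a homogeneous basis $e_1,\dots,e_n$ of $\n$ with weights $w_1\ge\dots\ge w_n$.
We keep the same notation for the images in $R$, and put $\p_i=\ad e_i$. For a
multi-index $\al$ we write
\[
e^\al=e_1^{\al_1}\cdots e_n^{\al_n},\quad
\p^\al=\p_1^{\al_1}\cdots\p_n^{\al_n},\quad
|\al|=\sum\al_i,\quad \|\al\|=\sum w_i\al_i .
\]
The unit multi-indices are denoted by $\ep_i$. Let $A_w\subset R$ be the subalgebra
generated by $C$ and all $e_i$ with $w_i\ge w$. It is stable under all $\p_i$, and
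\[
A_1=R,\qquad A_s=A_{s+1}=C,\qquad [A_w,A_{s+1-w}]=0.
\]
For $1\le w\le s$ choose a maximal subset $I_w\subset\{i\mid w_i=w\}$ such that
\begin{equation}\label{eq:I}
\sum_{i\in I_w}c_ie_i\in A_{w+1},\quad c_i\in C_{\le b}
\qquad\Longrightarrow\qquad\text{all }c_i=0.
\end{equation}
Put $\iota_w=|I_w|+\dots+|I_s|$. Note that $I_s$ is empty.

\begin{lem}\label{lem:gen}
There are a non-zero homogeneous $\delta\in C$ and a set $\Gamma$ of at most
\[
q=N\prod_{w=1}^{s-1}(2T_w)^{|I_w|}
\]
homogeneous elements of $E$ such that $\delta E\subset C\Gamma$. The degrees of
$\delta$ and of the elements of $\Gamma$ are at most $3NbT_{s-1}$.
\end{lem}
\begin{proof}
For $w=0,\dots,s-1$ we construct $\delta_w\in C$ and $\Gamma_w\subset E$, of
degrees at most $T_{w+1}$, with $\delta_wE\subset A_{w+1}\Gamma_w$. Take
$\delta_0=1$, and let $\Gamma_0$ be a minimal set of homogeneous generators of $E$.

Let $w\ge1$. Applying the induction hypothesis of Theorem~\ref{thm:2} to the
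$\n/\n_{<-w}$-module $E/\n_{<-w}E$, we get $E=A_{w+1}E_{<T_w}$. Comparing degrees,
we also get
\[
\delta_{w-1}E_{<T_w}\subset (A_w)_{<2T_w}\Gamma_{w-1}.
\]
Let $F_j$ be the sum of the spaces $A_{w+1}e^\al$ over all $\al$ supported in $I_w$
with $|\al|\le j$. Since $[\n_{-w},A_{w+1}]$ and $[\n_{-w},\n_{-w}]$ lie in
$A_{w+1}$, we have $F_jF_{j'}\subset F_{j+j'}$. By maximality of $I_w$, for each
$i\notin I_w$ with $w_i=w$ there is a non-zero homogeneous $c_i\in C_{\le b}$ with
$c_ie_i\in F_1$. The product $c$ of these elements has degree at most $Nb$, and
$c\,\n_{-w}\subset F_1$. Therefore $c^{2T_w}(A_w)_{<2T_w}\subset F_{2T_w-1}$, and we
can take
\begin{gather*}
\delta_w=c^{2T_w}\delta_{w-1},\\
\Gamma_w=\{e^\al\ga\mid \ga\in\Gamma_{w-1},\ \al\text{ supported in }I_w,\
|\al|<2T_w\}.
\end{gather*}
Their degrees are at most $3NbT_w\le T_{w+1}$. Finally, put $\delta=\delta_{s-1}$
and $\Gamma=\Gamma_{s-1}$. As $3NbT_{s-1}\le L$, property~(P) gives $\delta\ne0$.
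\end{proof}

Let $U^K\subset U(\n)$ be the span of the products of at most $K$ elements of $\n$.
It is stable under $\ad\n$ and lies in degrees $\le sK$. Note that
$\ell sK+sK\le b$.

\begin{lem}\label{lem:free}
The monomials $e^\al$ with $|\al|\le K$ and $\al$ supported in
$I_1\cup\dots\cup I_s$ form an $\ell sK$-free family.
\end{lem}
\begin{proof}
A non-trivial homogeneous relation must involve some $e_i$. Suppose there is one,
and choose it so that the least weight $w$ of the $e_i$ involved is as large as
possible. Let $\mathcal F$ consist of all elements of $C_{\le\ell sK}\otimes U^K$
of the form
\[
\rho=\sum r_\al e^\al,\qquad r_\al\in C\otimes U(\n_{<-w}),\quad
\al\text{ supported in }I_w.
\]
The coefficients $r_\al$ are determined by $\rho$. The space $\mathcal F$ is stable
under all $\p_j$ and lies in degrees $\le b$. Denote images in $R$ by a bar. Our
relation gives a homogeneous $\rho\in\mathcal F$ such that $\bar\rho=0$ and, by the
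choice of $w$, some $\bar r_\al\ne0$.

Take $\rho$ of maximal degree with these two properties. Then all coefficients of
each $\p_j\rho$ have zero image. Let $p$ be the largest $|\al|$ with
$\bar r_\al\ne0$; clearly $p\ge1$. We have
$\p_je^\al=\sum_i\al_i[e_j,e_i]e^{\al-\ep_i}$ modulo terms $re^\be$ with
$r\in U(\n_{<-w})$ and $|\be|\le|\al|-2$. So the coefficients of $\p_j\rho$ with
$|\al|=p$ show that the corresponding $\bar r_\al$ are central. Those with
$|\be|=p-1$ then show that the elements
\[
\bar r_\be+\sum_{i\in I_w}(\be_i+1)\,\bar r_{\be+\ep_i}\,e_i
\]
are central as well. Since $\bar r_\be\in A_{w+1}$ and $C\subset A_{w+1}$, this
contradicts~\eqref{eq:I} for a suitable $\be$.
\end{proof}

\subsection{Leading exponents}
Order the multi-indices as follows: $\al\succ\be$ if $\|\al\|>\|\be\|$, or if
$\|\al\|=\|\be\|$ and $|\al|<|\be|$; remaining ties are broken lexicographically.
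This total order is compatible with addition. For a non-zero homogeneous $u\in R$
let $v(u)$ be the largest $\al$ with $\p^\al u\ne0$. It has three properties.
\begin{itemize}
\item[(a)] $\p^{v(u)}u\in C$. Indeed, $\p_j\p^\al$ is a linear combination of
operators $\p^\be$ with $\|\be\|>\|\al\|$.
\item[(b)] Let $u=u_1\cdots u_k$ and $\al=\sum v(u_i)$. Then $\p^\be u=0$ for
$\be\succ\al$, and $\p^\al u$ is a positive integer multiple of
$\prod\p^{v(u_i)}u_i$. This is the Leibniz rule.
\item[(c)] If $\be\le v(u)$ componentwise, then $v(\p^\be u)=v(u)-\be$. Indeed, by
the PBW theorem $\p^\ga\p^\be-\p^{\ga+\be}$ is a linear combination of operators
$\p^\eta$ with $\eta\succ\ga+\be$.
\end{itemize}
Let $J_w$ be the set of all $i$ for which there is a homogeneous $u\in A_w$ with
$v(u)=\ep_i$ and $\deg\p_iu\le b$. Put $\kappa_w=|J_w|$. Applying (c) to a
non-central $e_j$, we see that $\kappa_1\ge1$.

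\begin{lem}\label{lem:comp}
For $1\le w\le s$ we have $\iota_w\le\bigl(1+\frac1{4\mu}\bigr)\kappa_w$.
\end{lem}
\begin{proof}
Write $\iota=\iota_w$ and $\kappa=\kappa_w$. For $j\le\ell sK$ let $F\subset A_w$ be
the sum of the spaces $C_{\le j}e^\al$, where $|\al|\le K$ and $\al$ is supported in
$I_w\cup\dots\cup I_s$. By Lemma~\ref{lem:free},
$\dim F=\binom{K+\iota}{\iota}\dim C_{\le j}$.

Let $u\in F$ be non-zero and homogeneous. Each $\p^\be u$ lies in $A_w$, has degree
at most $j+sK\le b$, and vanishes if $\|\be\|>sK$. So $|v(u)|\le sK$, and by~(c)
the multi-index $v(u)$ is supported in $J_w$. Thus $v$ takes at most
$\binom{sK+\kappa}{\kappa}$ values on $F$. Filter $F$ by the graded subspaces
$\{u\mid\p^\be u=0\text{ for }\be\succ\al\}$. By~(a), the operator $\p^\al$ embeds
the corresponding successive quotient into $C_{\le j+sK}$. Hence
$\dim F\le\binom{sK+\kappa}{\kappa}\dim C_{\le j+sK}$, and (G) gives
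\[
\binom{K+\iota}{\iota}<2\binom{sK+\kappa}{\kappa}
\le\mu^{\kappa+1}\binom{K+\kappa}{\kappa}.
\]
If $\iota>\kappa$, the left-hand side is at least
$(K/N)^{\iota-\kappa}\binom{K+\kappa}{\kappa}$. As $K/N=\mu^{4\mu}$, we obtain
$4\mu(\iota-\kappa)\le\kappa$.
\end{proof}

\begin{lem}\label{lem:pair}
For $1\le w\le s$ the algebra $R$ contains an $(\ell+1)a$-free family of
$H^{\kappa_w+\kappa_{s+1-w}}$ elements of degrees at most $2NHb$.
\end{lem}
\begin{proof}
Put $w'=s+1-w$. Choose $z_i\in A_w$, $i\in J_w$, and $u_j\in A_{w'}$,
$j\in J_{w'}$, as in the definition of these sets. Consider the products
$e^\al u^\be$, where $\al$ is supported in $J_w$, $\be$ is supported in $J_{w'}$,
and all exponents are less than $H$. Their number and degrees are as required.
Suppose they satisfy a non-trivial homogeneous relation
\[
\sum_\al e^\al f_\al=0,\qquad f_\al=\sum_\be c_{\al\be}u^\be,\qquad
c_{\al\be}\in C_{\le(\ell+1)a}.
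\]
List $J_w$ in the order of increasing $\ep_i$. The derivation $[\,\cdot\,,z_i]$
sends $e_i$ to the non-zero central element $\p_iz_i$, and it kills all $e_j$ that
come later in the list. It also kills $A_{w'}$, which contains all $f_\al$.

Let $\al$ be lexicographically largest, with respect to this list, among the
multi-indices with some $c_{\al\be}\ne0$. Going through the list, apply
$[\,\cdot\,,z_i]$ to the relation $\al_i$ times. Each stage removes $e_i$ from the
relation, and in the end we get $\prod_i(\p_iz_i)^{\al_i}f_\al=0$. Now apply
$\p^\be$, where $\be$ is the $\succ$-largest multi-index with $c_{\al\be}\neq0$.
By~(b),
\[
c_{\al\be}\prod_i(\p_iz_i)^{\al_i}\prod_j(\p_ju_j)^{\be_j}=0.
\]
The total degree is at most $(\ell+1)a+2NHb\le L$, which contradicts~(P).
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:2}}
Let $\kappa=\max_w(\kappa_w+\kappa_{s+1-w})\ge1$, and let $f_1,\dots,f_p$,
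$p=H^\kappa$, be the family given by Lemma~\ref{lem:pair}. Take $\delta$, $\Gamma$
and $q$ from Lemma~\ref{lem:gen}. Since $2NHb+6NbT_{s-1}\le a$, for each
$j\le\ell a$ we have a linear map
\[
(C_{\le j})^p\to\bigoplus_{\ga\in\Gamma}(C\Gamma)_{\le j+a},\qquad
(c_i)\mapsto\Bigl(\delta\sum_ic_if_i\,\ga\Bigr)_{\ga\in\Gamma}.
\]
It is injective. Indeed, if $\delta\sum c_if_i$ kills $\Gamma$, then it kills
$\delta E\subset C\Gamma$, so $\sum\delta^2c_if_i=0$ in $R$. As
$\deg\delta^2\le a$, freeness gives $\delta^2c_i=0$, and (P) gives $c_i=0$. Thus
$p\dim C_{\le j}\le q^2\dim C_{\le j+a}$, and by~(G)
\begin{equation}\label{eq:bern}
H^\kappa<2q^2.
\end{equation}

On the other hand, $\iota_s=0$, and Lemma~\ref{lem:comp} yields
\begin{align*}
\sum_w(2w-1)|I_w|&=2\sum_{w=1}^s\iota_w-\iota_1
=\sum_{w=1}^{s-1}(\iota_w+\iota_{s+1-w})\\
&\le(s-1)\Bigl(1+\frac1{4\mu}\Bigr)\kappa\le\Bigl(s-\frac34\Bigr)\kappa .
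\end{align*}
It also yields $4^{\iota_1}\le8^\kappa$. Since $T_w^2=B^{4(2w-1)}$, we get
\[
2q^2\le2N^2\,8^\kappa B^{(4s-3)\kappa}\le H^\kappa .
\]
This contradicts~\eqref{eq:bern} and completes the induction. \qed

\medskip
Combining Theorem~\ref{thm:1} with the Tanaka--Kruglikov theorem, we obtain a
bound for distributions whose symbol need not be constant.

\begin{cor}
Let $D$ be a bracket-generating distribution on a connected manifold of dimension
$N$, whose weak derived flag has constant ranks and length $\mu$. Assume that
$\rank\ad y\ge2$ for every point $p$ and every non-zero
$y\in\m_{-1}(p)\otimes\mathbb C$. Then $\dim\sym(D)\le(\mu^\mu N)^{64\mu N}$.
\end{cor}

\section{Examples}

\begin{thm}\label{thm:3}
There exist non-degenerate GNLA $\m$ of finite type with the following properties,
where $N=\dim\m$:
\begin{enumerate}
\item for each $k\ge3$: depth $2$, $N=9k$ and $\nu(\m)\ge N^2/162$;
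\item for each $r\ge2$: $N=6r+1$ and $\nu(\m)\ge(N-1)^3/54-2$;
\item for each fixed $\mu\ge3$ and all large $N$: depth $\mu$ and
$\dim\g(\m)\ge N^{(1-2/\mu-o(1))N}$.
\end{enumerate}
\end{thm}

Together with Theorem~\ref{thm:1}, item (3) gives the following.

\begin{cor}
For each fixed $\mu\ge3$, the maximum of $\dim\g(\m)$ over all GNLA of finite type
of dimension $N$ and depth $\mu$ is $N^{\Theta(N)}$.
\end{cor}

\subsection{Semidirect products}
Let $\n$ be a GNLA and let $P=\bigoplus_{i\ge-2}P_i$ be an $\n$-module with
finite-dimensional components and $\n_{-w}P_i\subset P_{i-w}$. Assume that
$\n_{-1}P_{-1}=P_{-2}$ and that, over $\bar\kk$,
\begin{equation}\label{eq:rank}
\dim XP_{-1}\ge2,\qquad \dim\n_{-1}f\ge2
\end{equation}
for all non-zero $X\in\n_{-1}$ and $f\in P_{-1}$. Then
\[
\m=\n\ltimes(P_{-1}\oplus P_{-2})
\]
is a GNLA in which $\rank\ad y\ge2$ for every non-zero
$y\in\m_{-1}\otimes\bar\kk$. So it is non-degenerate, and it is of finite type by
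the Doubrov--Radko criterion.

The graded Lie algebra $\n\ltimes P$ has negative part $\m$. The rule
$\phi(u)(x)=\phi([u,x])$, $x\in\m$, extends the identity of $\m$, by induction on
the degree, to a graded homomorphism of $\m$-modules
$\phi\colon\n\ltimes P\to\g(\m)$. In particular, $\phi(f)\ne0$ whenever the
submodule generated by $f\in P$ meets $P_{-2}$ non-trivially.

\subsection{Metabelian Lie algebras of quadratic height}
Let $W_j$ be the span of the operators $t^i(d/dt)^{i'}$, $i+i'\le j$, on $\kk[t]$,
with $W_j=0$ for $j<0$. Fix $k\ge3$ and put
\[
n_0=\dim W_k=(k+1)(k+2)/2,\qquad n=n_0+k-1.
\]

We first find a polynomial $p$ of degree at most $n$ that is not killed by any
non-zero element of $W_k$. Each $A\in W_k$ acts by
$At^i=\sum_{|j|\le k}a_j(i)t^{i+j}$, where the $a_j$ are polynomials of degree at
most $k$. Hence $A\mapsto A\psi$ is injective on $W_k$ for
$\psi=\sum_{i=1}^{k+1}t^{(2k+1)i}$. The Wronskian of a basis of $W_k\psi$ is then
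non-zero at some point. As $W_k$ is translation invariant, after translating
$\psi$ we may assume that this point is $0$. This means that
$A\mapsto A\psi\bmod t^{n_0}$ is injective on $W_k$. We take for $p$ the remainder
of $\psi$ modulo $t^{n_0+k}$.

Let $\n$ have a basis $X_1,X_2,X_3$ in degree $-1$ and $Z$ in degree $-2$, with the
only non-zero bracket $[X_1,X_2]=Z$. Put $Q_j=\kk[t]_{\le n+j}/W_jp$. Let
$X_1,X_2,X_3\colon Q_j\to Q_{j+1}$ be induced by $d/dt$, $t$, $1$, and let
$Z\colon Q_j\to Q_{j+2}$ be induced by $1$. This identifies $\n_{-1}$ with $W_1$.
Factoring out all $Q_j$ with $j>k-2$, we obtain an $\n$-module $P$ with
$P_i=Q_{k-4-i}$ for $i\ge-2$. We have
\[
\dim P_{-2}=4k-1,\qquad\dim P_{-1}=5k-3,\qquad\n_{-1}P_{-1}=P_{-2}.
\]

Let us check~\eqref{eq:rank}. A non-zero $X\in W_1$ has at most a one-dimensional
kernel on polynomials. So the cokernel of $X\colon P_{-1}\to P_{-2}$ has dimension
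at most $2$, and $\dim XP_{-1}\ge4k-3$. Next, suppose that
$\Pi f\subset W_{k-2}p$ for a polynomial $f$ and a plane $\Pi\subset W_1$. Either
$1\in\Pi$, or $1$ is a commutator of two elements of $\Pi$. In both cases $f=Ap$
with $A\in W_{k-1}$. Take a non-constant $X\in\Pi$. Then $XA\in W_k$ and
$XAp\in W_{k-2}p$, so $XA\in W_{k-2}$ by the choice of $p$. Hence $A\in W_{k-3}$,
and $f$ represents zero in $P_{-1}$.

Thus $\m$ is of finite type, has depth $2$ and dimension $9k$. The element
$1\in Q_{-n}=P_{n+k-4}$ generates $P$, so
\[
\nu(\m)\ge n+k-4=(k^2+7k-8)/2\ge k^2/2.
\]
This proves item (1) of Theorem~\ref{thm:3}.

\subsection{Prolongations of cubic height}\label{ss:cubic}
Let $\n$ be any GNLA with $d=\dim\n_{-1}\ge2$, and let $G$ be the corresponding
unipotent group. Regard a basis $X_0,\dots,X_{d-1}$ of $\n_{-1}$ as left-invariant
vector fields, and put $X(\lambda)=\sum\lambda^iX_i$. For $r\ge2$ define
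\[
P=\{f\in\kk[G][\lambda]\mid\deg_\lambda f\le r,\ X(\lambda)f=0\},
\]
where polynomials of weighted degree $j$ on $G$ are placed in $P_{j-2}$. Left
translations make $P$ an $\n$-module. Every non-zero submodule contains a non-zero
element that is constant on $G$, and so meets $P_{-2}$.

We have $P_{-2}=\kk[\lambda]_{\le r}$. Identify $\n_{-1}^*$ with
$\kk[\lambda]_{<d}$ by $\xi\mapsto\xi(X(\lambda))$. Then $P_{-1}$ is the kernel of
the multiplication
\[
\kk[\lambda]_{<d}\otimes\kk[\lambda]_{\le r}\to\kk[\lambda]_{<r+d},
\]
and $\n_{-1}$ acts on it, up to sign, by contraction with the first factor. This
kernel has dimension $(d-1)r$ and contains no non-zero decomposable tensors. The
contraction of $\sum\xi_iX_i$ with
$\lambda^{i+1}\otimes f-\lambda^i\otimes\lambda f$, $\deg f<r$, equals
$(\xi_{i+1}-\xi_i\lambda)f$. These two remarks give~\eqref{eq:rank} and
$\n_{-1}P_{-1}=P_{-2}$. So $\m$ is of finite type,
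\begin{equation}\label{eq:dim}
\dim\m=\dim\n+dr+1,
\end{equation}
and $\phi$ embeds $P$ into $\g(\m)$.

Now let $\n$ be the model filiform algebra of dimension $2l$. Its group has
coordinates $x,y_1,\dots,y_{2l-1}$, where $x$ has weight $1$ and $y_i$ has weight
$i$, in which
\[
X_0=\frac{\p}{\p x},\qquad X_1=\sum_{i=1}^{2l-1}ix^{i-1}\frac{\p}{\p y_i}.
\]
The field $X(\lambda)$ kills all $y_i-\lambda x^i$, and hence kills the Hankel
determinant
\[
\Delta=\det\bigl(y_{i+j-1}-\lambda x^{i+j-1}\bigr)_{i,j=1}^l .
\]
This determinant has weight $l^2$. Its degree in $\lambda$ is at most $1$, because
the matrix $(x^{i+j-1})$ has rank one. Therefore $\Delta^r$ is a non-zero element of
$P_{rl^2-2}$. For $l=2r$ we get $\dim\m=6r+1$ and $\nu(\m)\ge4r^3-2$, which is
item (2).

Hankel determinants were used for this purpose in~\cite{DZ1}. The algebras of odd
depth in that paper correspond to the value $r=1$ in the construction above.

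\subsection{Prolongations of superexponential dimension}
Return to an arbitrary $\n$ in Section~\ref{ss:cubic}. Let $\mu$ be its depth and
let $w_1,\dots,w_n$ be the weights of a homogeneous basis. The dimensions $h_j$ of
the weighted components of $\kk[G]$ satisfy $\sum h_jz^j=\prod(1-z^{w_i})^{-1}$.
Counting unknowns and equations, we find
\[
\dim P_{j-2}\ge(r+1)h_j-(r+d)h_{j-1}.
\]
Multiply by $z^j$, where $z=r/(r+d)$, and sum over $j$. Since $r+1-(r+d)z=1$ and
$1-z^{w_i}\le\mu d/r$, we obtain
\begin{equation}\label{eq:big}
\dim\g(\m)\ge\dim P\ge\prod_{i=1}^n\frac1{1-z^{w_i}}
\ge\Bigl(\frac r{\mu d}\Bigr)^{n}.
\end{equation}

Fix $\mu\ge3$ and let $N$ be large. Let $d$ be the least number of generators for
which the free nilpotent Lie algebra of depth $\mu$ has dimension at least $N$.
Then $d=O(N^{1/\mu})$, and all layers of this algebra except the last have total
dimension $o(N)$. Put $r=\lfloor N/(d\log N)\rfloor$. Factoring out a subspace of
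the last layer, we get a GNLA $\n$ of depth $\mu$ and dimension
$n=N-dr-1=(1-o(1))N$. By~\eqref{eq:dim}, $\dim\m=N$. Since
$r/(\mu d)\ge N^{1-2/\mu-o(1)}$, inequality~\eqref{eq:big} proves item (3) of
Theorem~\ref{thm:3}.

\subsection{Remarks}
1. We do not know whether $\nu(\m)\le N^{c}$ holds with an absolute constant $c$.
By Theorem~\ref{thm:3}, such a constant would be at least $3$. Without a
restriction on the depth, Theorem~\ref{thm:1} gives only
$\nu(\m)\le\exp O(N^2\log N)$. The depth enters because the bound for depth $s$ in
our argument has to exceed the product of the bounds for depths $w$ and $s-w$.

2. Over $\mathbb R$, a finite prolongation $\g(\m)$ is the symmetry algebra of the
left-invariant distribution defined by $\m_{-1}$~\cite{Tan}. So the examples above
are realized by distributions. Letting $\mu$ grow slowly in item (3), we get
distributions on $\mathbb R^N$ whose symmetry algebras have finite dimension at
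least $N^{(1-o(1))N}$.

3. Long prolongations in depth $2$ were found earlier in CR geometry by
Gregorovi\v c and Meylan~\cite{GM}. There $\g_0$ is reduced by a complex structure,
whereas item (1) of Theorem~\ref{thm:3} concerns the full prolongation.

4. Theorem~\ref{thm:2} does not use the Lie bracket of $\g(\m)$. By duality, it
bounds the degrees of polynomial solutions of any homogeneous left-invariant linear
system on a Carnot group whose module is $N$-admissible. Degree bounds for the
special systems $X_i^kf=0$ were proved by Antonelli and Le Donne~\cite{ALD}.

\end{document}
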